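# Ergodicity and non-ergodicity of Fleming–Viot processes with selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neutral Fleming–Viot process inherits the ergodicity of its mutation process. We show that arbitrarily weak selection can destroy this property. In the infinitely-many-sites model, a continuous fitness function can produce two stationary distributions. On a countable type space with exponentially ergodic mutation, a bounded fitness function can leave none. We also prove an ergodic theorem for contracting mutation, which allows selection and recombination of any strength and needs no convergence in total variation. For the infinitely-many-sites model, ergodicity holds if the variations of the fitness function are $o(n^{-1/2})$, and it can fail if they are $O(n^{-1/2}(\log\log n)^{1/2})$.

## 1. Introduction

*Fleming–Viot processes* are diffusions with values in a space of probability measures. Introduced by Fleming and Viot [10], they describe the distribution of genetic types in a large population. We refer to Ethier and Kurtz [8] for a survey.

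Let $E$ be a locally compact separable metric space, and let $\mathcal P(E)$ be its set of Borel probability measures with the weak topology. The model has three mechanisms. *Mutation* has rate $\theta>0$ and probability kernel $P(x,dy)$. *Recombination* has rate $\alpha\ge0$ and probability kernel $R(x,y,dz)$. Both kernels are weakly continuous, and $P$ preserves $C_0(E)$. *Selection* is given by a bounded, continuous and symmetric function $\sigma$ on $E^2$. Write $\mu(f)=\int f\,d\mu$, $\sigma_\mu(x)=\int\sigma(x,y)\mu(dy)$ and
$$
b(\mu,f)=\theta\mu(Pf-f)+\alpha\big[\mu^{\otimes2}(Rf)-\mu(f)\big]+\operatorname{Cov}_\mu(f,\sigma_\mu). \tag{1.1}
$$
The Fleming–Viot process is the continuous $\mathcal P(E)$-valued process $\{\mu_t:t\ge0\}$ such that, for every $f\in C_b(E)$,
$$
M_t(f)=\mu_t(f)-\mu_0(f)-\int_0^t b(\mu_s,f)\,ds
\quad\text{is a martingale with}\quad
\langle M(f)\rangle_t=\int_0^t\operatorname{Var}_{\mu_s}(f)\,ds. \tag{1.2}
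$$
This martingale problem is well posed; see [8, Section 3]. Its solution is a strong Markov process, whose semigroup $(S_t)_{t\ge0}$ is Feller when $E$ is compact. If $\sigma(x,y)=h(x)+h(y)$, we say that the process has *fitness* $h$. If $\sigma=0$, it is *neutral*. The *mutation process* is the Markov process on $E$ with generator $\theta(P-I)$.

We call a Markov process *ergodic* if its transition probabilities converge weakly to the same stationary distribution from every initial state. It is *strongly ergodic* if the convergence holds in total variation.

*Example 1.1.* Let $m$ be a probability measure on a compact metric space $U$. Take $E=U^{\mathbb N}$, $\alpha=0$ and
$$
Pf(x_1,x_2,\dots)=\int_U f(u,x_1,x_2,\dots)\,m(du). \tag{1.3}
$$
A type lists the *marks* of the mutations in its ancestry, starting with the latest. When $m$ is the Lebesgue measure on $U=[0,1]$, this is the *infinitely-many-sites model* in the form given by Ethier and Griffiths [7]. Its mutation process is ergodic with limit $m^{\otimes\mathbb N}$. It is not strongly ergodic, because the initial type survives as a tail of every later type.

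For $\sigma=0$ and $\alpha=0$, ergodicity of the mutation process implies that of the Fleming–Viot process; see [8, Section 5]. With selection, ergodicity has been proved only under additional hypotheses. Ethier and Kurtz [9] obtained such theorems by coupling, and treated symmetric overdominance by a separate method. Donnelly and Kurtz [6] and Itatsu [12] dealt with selection and recombination by genealogical and duality arguments. A commonly used sufficient condition is that mutation has a parent-independent component. Depperschmidt et al. [4] showed that the ergodicity of the tree-valued dynamics reduces to that of the measure-valued one.

To our knowledge, the existing theorems for general selection all require the mutation process to forget its initial state in total variation, so they do not apply to Example 1.1. They also leave a basic question: *does a Fleming–Viot process with bounded continuous selection inherit the ergodicity of its mutation process?* One might expect so, since by Dawson's Girsanov formula [3] its law is equivalent to the neutral law on every finite time interval. In this work we answer the question in the negative. For Example 1.1 we also determine, up to an iterated logarithm, how regular the fitness must be for the answer to be positive.

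### 1.1. Main results

The following condition says that mutation brings pairs of types together and that recombination does not separate them. The two types need never coincide.

*Condition 1.1.* The space $(E,d)$ is compact. There are weakly continuous kernels $\tilde P$ and $\tilde R$ such that $\tilde P((x,y),\cdot)$ couples $P(x,\cdot)$ with $P(y,\cdot)$, and $\tilde R((x,y),(x',y'),\cdot)$ couples $R(x,x',\cdot)$ with $R(y,y',\cdot)$. Moreover, there are $p>0$ and Borel sets $E^2=D_0\supset D_1\supset\cdots$ such that:

(i) $r_n:=\sup\{d(x,y):(x,y)\in D_n\}\to0$;

(ii) $\tilde P(z,D_n)=1$ and $\tilde P(z,D_{n+1})\ge p$ for $z\in D_n$;

(iii) $\tilde R(z,z',D_n)=1$ for $z,z'\in D_n$.

The requirements on $\tilde R$ are dropped if $\alpha=0$. Under this condition, define the *variations*
$$
v_n=\sup\big\{|\sigma(x,x')-\sigma(y,y')|:(x,y),(x',y')\in D_n\big\}
$$
and the constants
$$
K=\alpha+\sup\sigma-\inf\sigma,\qquad \Gamma=e^{2K}\Big(2+\frac1{\theta p}\Big). \tag{1.4}
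$$
We write $\|\cdot\|$ for the supremum norm.

**Theorem 1.1.** *Suppose that Condition 1.1 holds and $\limsup_{n\to\infty}nv_n^2<1/(2\Gamma)$. Then the Fleming–Viot process has a unique stationary distribution $\Pi$, and*
$$
\lim_{t\to\infty}\|S_tF-\Pi(F)\|=0,\qquad F\in C(\mathcal P(E)). \tag{1.5}
$$
*If $r_n+v_n=O(\gamma^n)$ for some $\gamma\in(0,1)$, there are $C,\lambda>0$ such that $\|S_tF-\Pi(F)\|\le Ce^{-\lambda t}$ for every $F$ that is $1$-Lipschitz in the $L^1$-Wasserstein distance on $\mathcal P(E)$.*

Thus $v_n=o(n^{-1/2})$ gives ergodicity whatever the rates and the strength of selection. In Example 1.1, we couple two types by giving them the same new mark. Condition 1.1 then holds with $p=1$ and $D_n=\{(x,y):x_i=y_i\text{ for }i\le n\}$. For fitness $h$ we have $v_n\le2\operatorname{var}_n(h)$, where
$$
\operatorname{var}_n(h)=\sup\{|h(x)-h(y)|:x_i=y_i\text{ for }i\le n\}.
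$$
The next theorem shows that the exponent $1/2$ cannot be lowered.

**Theorem 1.2.** *Consider the infinitely-many-sites model with any $\theta>0$. For every $\varepsilon>0$ there is a continuous function $h$ on $[0,1]^{\mathbb N}$ with*
$$
\|h\|\le\varepsilon,\qquad \operatorname{var}_n(h)=O\Big(\sqrt{\frac{\log\log n}{n}}\Big), \tag{1.6}
$$
*such that the process with fitness $h$ has at least two stationary distributions.*

Since variations are nonincreasing, the two theorems show that $\sum_n\operatorname{var}_n(h)^q<\infty$ implies ergodicity for $q=2$ but for no $q>2$. We do not decide what happens in the remaining window, whose width is a factor of order $(\log\log n)^{1/2}$.

Without compactness, selection can also destroy the existence of an equilibrium, even under strongly ergodic mutation.

**Theorem 1.3.** *Let $\theta,\varepsilon>0$ and $\alpha=0$. There are a countable set $E$, an irreducible kernel $P$ and a fitness $h$ with $\|h\|\le\varepsilon$ with the following properties. The mutation process converges exponentially fast in total variation, but $\mathbf E[\mu_t(B)]\to0$ for every finite set $B\subset E$ and every initial state. In particular, the Fleming–Viot process has no stationary distribution.*

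### 1.2. More examples

*Example 1.2.* Consider $\ell$ loci, each with the type space of Example 1.1. A mutation acts by (1.3) at a uniformly chosen locus. A recombinant takes each locus from one of its two parents, according to a random pattern independent of their types. Couple by using the same locus, mark and pattern. For $0\le i<\ell$, let $D_{j\ell+i}$ consist of the pairs that share their latest $j+1$ marks at the first $i$ loci and their latest $j$ marks at the others. Condition 1.1 holds with $p=1/\ell$, for every recombination rate.

*Example 1.3.* Let $E=[0,1]$ and $\alpha=0$. Suppose that a mutation sends $x$ to $(x+\xi)/2$, where $\xi$ has an arbitrary, possibly discrete, law on $[0,1]$. Take $D_n=\{|x-y|\le2^{-n}\}$. The process is ergodic if $\sigma$ has modulus of continuity $o(|\log r|^{-1/2})$ as $r\to0$. The convergence is exponential if $\sigma$ is Hölder continuous.

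### 1.3. The approach of coupling and change of marks

For Theorem 1.1 we couple two populations by a Fleming–Viot process on $E^2$; compare [9]. Selection acts through one coordinate, and a change of measure transfers it to the other. This use of Girsanov's formula is familiar from asymptotic coupling; see Hairer et al. [11]. The time needed to move the whole population from $D_n$ to $D_{n+1}$ is bounded by a control function, for which mutation dominates at one end of the state space and resampling at the other. Control functions that divide the work among mechanisms in this way are used for branching processes by Li et al. [14]. We conclude by a renewal estimate over blocks of doubling length, adapted from Johansson et al. [13], who proved uniqueness of $g$-measures with variations $o(n^{-1/2})$.

For Theorem 1.2 we use a hierarchy of averages over longer and longer parts of the past. Such hierarchies were introduced for $g$-measures by Bramson and Kalikow [2] and refined by Berger et al. [1]. There one prescribes the conditional law of the next symbol. Here only the fitness can be prescribed, and its effect on an ancestral line depends on the whole population. We overcome this in two steps. First, we show that a fitness term of size $\varepsilon$ biases the ancestral marks by order at least $\varepsilon$, even in the presence of much larger terms. Second, we rotate each mark by an angle that depends on the older marks. This leaves the mutation kernel unchanged and turns a fitness without memory into one with long memory.

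Section 2 records some transformations of Fleming–Viot processes. The coupling is constructed in Section 3, and Theorem 1.1 is proved in Section 4. Section 5 contains the estimate for ancestral marks, from which Theorems 1.2 and 1.3 are derived in Section 6.

## 2. Images and changes of measure

In this section, we collect the general tools used later. First, (1.2) extends to all bounded Borel functions $f$, and $t\mapsto\mu_t(f)$ is then almost surely continuous. This follows by a monotone class argument, since Doob's inequality shows that these properties pass from a linear space of functions to its bounded pointwise limits.

**Lemma 2.1.** *Let $\{\mu_t\}$ have parameters $(P,R,\sigma)$ on $E$, and let $(P',R',\sigma')$ be parameters on $E'$. Suppose that $\pi:E\to E'$ is continuous and*
$$
P(x,\cdot)\circ\pi^{-1}=P'(\pi x,\cdot),\quad R(x,y,\cdot)\circ\pi^{-1}=R'(\pi x,\pi y,\cdot),\quad \sigma(x,y)=\sigma'(\pi x,\pi y).
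$$
*Then $\{\mu_t\circ\pi^{-1}\}$ is a Fleming–Viot process with parameters $(P',R',\sigma')$ and the same rates. The assumption on $R$ is unnecessary if $\alpha=0$.*

*Proof.* Apply (1.2) to $f\circ\pi$. ∎

Let $\mathbf P$ and $\mathbf P'$ be the laws of two Fleming–Viot processes that differ only in their selection functions $\sigma$ and $\sigma'$. Let $(\mathcal F_t)$ be the natural filtration. Dawson's Girsanov formula ([3]; see also [8, Section 3]) states that
$$
L_t:=\frac{d\mathbf P'}{d\mathbf P}\Big|_{\mathcal F_t}=\exp\Big\{N_t-\frac12\langle N\rangle_t\Big\},\qquad
\langle N\rangle_t=\int_0^t\operatorname{Var}_{\mu_s}(\sigma'_{\mu_s}-\sigma_{\mu_s})\,ds, \tag{2.1}
$$
where $N$ is a continuous $\mathbf P$-martingale starting from zero. If $\sigma=0$ and $\sigma'$ is given by a fitness $h$, then $N=M(h)$.

**Lemma 2.2.** *Restrict $\mathbf P$ and $\mathbf P'$ to $\mathcal F_t$, and let $V=\mathbf E\langle N\rangle_t$. Then $\sup_A|\mathbf P(A)-\mathbf P'(A)|\le\sqrt V/2$, and hence*
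$$
(\mathbf P\wedge\mathbf P')(A)\ge\mathbf P(A)-\sqrt V/2,\qquad A\in\mathcal F_t. \tag{2.2}
$$
*If $\mathbf P(A)\ge1/2$, we also have*
$$
(\mathbf P\wedge\mathbf P')(A)\ge\tfrac12\exp\{-2\sqrt V-V\}. \tag{2.3}
$$

*Proof.* The relative entropy of $\mathbf P$ with respect to $\mathbf P'$ is $V/2$, so the first assertion is Pinsker's inequality. Jensen's inequality under $\mathbf P(\cdot\mid A)$ gives
$$
\mathbf E[(1\wedge L_t)\mathbf 1_A]\ge\mathbf P(A)\exp\{-\mathbf E|\log L_t|/\mathbf P(A)\}.
$$
Since $\mathbf E|\log L_t|\le\sqrt V+V/2$, we obtain (2.3). ∎

## 3. Construction of the coupling process

In this section and the next, we assume Condition 1.1. For $\nu\in\mathcal P(E^2)$, let $\nu^1$ and $\nu^2$ be its marginals. Put
$$
\sigma^1((x,y),(x',y'))=\sigma(x,x'),\qquad \sigma^2((x,y),(x',y'))=\sigma(y,y').
$$
Let $\mathbf Q^i_\nu$ be the law of the Fleming–Viot process $\{\nu_t\}$ on $E^2$ with parameters $(\tilde P,\tilde R,\sigma^i)$ and initial state $\nu$. We write $\mathbf E^i_\nu$ for its expectation. By Lemma 2.1,
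$$
S_tF(\nu^i)=\mathbf E^i_\nu[F(\nu^i_t)],\qquad i=1,2. \tag{3.1}
$$
Let $\mathcal D_n=\{\nu:\nu(D_n)=1\}$ and $T_n=\inf\{t\ge0:\nu_t\in\mathcal D_n\}$. By the definition of $v_n$,
$$
\operatorname{Var}_\nu(\sigma^2_\nu-\sigma^1_\nu)\le v_n^2,\qquad \nu\in\mathcal D_n. \tag{3.2}
$$

**Lemma 3.1.** *Let $\nu\in\mathcal D_n$. Under $\mathbf Q^1_\nu$, the process stays in $\mathcal D_n$ and $\mathbf E^1_\nu[T_{n+j}]\le j\Gamma$ for all $j\ge1$. If $n\ge1$, then $\mathbf Q^1_\nu(T_{2n}>2\Gamma n)\le2/n$.*

*Proof.* Fix $k$, and let $f$ be the indicator of $E^2\setminus D_k$. Consider a state $\eta$ with $\eta(f)=z$. Condition 1.1(iii) gives $\eta^{\otimes2}(\tilde Rf)\le1-(1-z)^2$. Also,
$$
\operatorname{Cov}_\eta(f,\sigma^1_\eta)\le(\sup\sigma-\inf\sigma)z(1-z).
$$
Thus recombination and selection together contribute at most $Kz(1-z)$ to (1.1). By Condition 1.1(ii), the mutation term is nonpositive, and it is at most $-\theta pz$ when $\eta\in\mathcal D_{k-1}$.

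Take $k=n$. Gronwall's inequality gives $\mathbf E^1_\nu[\nu_t(f)]=0$. By continuity, the process stays in $\mathcal D_n$.

Now take $k=n+1$ and $Z_t=\nu_t(f)$. This continuous semimartingale has drift at most $-\theta pZ_t+KZ_t(1-Z_t)$, and $d\langle Z\rangle_t=Z_t(1-Z_t)\,dt$. Define the increasing function
$$
g(z)=\int_0^z e^{2K(1-y)}\Big(2\log\frac1y+\frac1{\theta p}\Big)dy,\qquad 0\le z\le1.
$$
Then $0\le g\le\Gamma$ and $\frac12g''(z)+Kg'(z)=-e^{2K(1-z)}/z$. For $0<z\le1$ it follows that
$$
\tfrac12z(1-z)g''(z)+[Kz(1-z)-\theta pz]g'(z)\le-e^{2K(1-z)}[(1-z)+z]\le-1.
$$
Apply Itô's formula up to the first time that $Z\le\delta$, and let $\delta\downarrow0$. This gives $\mathbf E^1_\nu[T_{n+1}]\le\Gamma$ for every $\nu\in\mathcal D_n$. By the Markov property,
$$
\mathbf E^1_\nu[T_{n+1}^2]=2\int_0^\infty\mathbf E^1_\nu\big[\mathbf 1_{\{t<T_{n+1}\}}\mathbf E^1_{\nu_t}[T_{n+1}]\big]dt\le2\Gamma^2.
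$$
Consequently, given $\mathcal F_{T_j}$, the increment $T_{j+1}-T_j$ has mean at most $\Gamma$ and variance at most $2\Gamma^2$. Summing the means gives the bound on $\mathbf E^1_\nu[T_{n+j}]$. Chebyshev's inequality for the sum of the $n$ conditionally centred increments gives the last assertion. ∎

For $F\in C(\mathcal P(E))$, define
$$
\omega_n(F)=\sup\{|F(\nu^1)-F(\nu^2)|:\nu\in\mathcal D_n\}.
$$
Then $\omega_0(F)=\sup F-\inf F$. The marginals of any $\nu\in\mathcal D_n$ are within Wasserstein distance $r_n$ of each other, so $\omega_n(F)\downarrow0$ by uniform continuity.

**Proposition 3.2.** *Suppose that $\limsup_nnv_n^2<1/(2\Gamma)$, and let $t_n=2\Gamma n$. There are $n_0\ge1$ and $\beta_0\in(0,1)$ such that, for all $F\in C(\mathcal P(E))$ and $n\ge n_0$,*
$$
\omega_n(S_tF)\le\tfrac12[\omega_0(F)+\omega_n(F)],\qquad 0\le t\le t_n, \tag{3.3}
$$
$$
\omega_n(S_{t_n}F)\le\tfrac12[\omega_0(F)+\omega_{2n}(F)], \tag{3.4}
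$$
$$
\omega_0(S_{t_{n_0}}F)\le(1-\beta_0)\omega_0(F)+\beta_0\,\omega_{n_0}(F). \tag{3.5}
$$

*Proof.* Restrict the two laws to $\mathcal F_t$ and let $\beta=(\mathbf Q^1_\nu\wedge\mathbf Q^2_\nu)(\nu_t\in\mathcal D_k)$. The laws have a common part of mass $\beta$ carried by $\{\nu_t\in\mathcal D_k\}$, and each has a remainder of mass $1-\beta$. By (3.1),
$$
|S_tF(\nu^1)-S_tF(\nu^2)|\le\beta\omega_k(F)+(1-\beta)\omega_0(F).
$$
The right-hand side is nonincreasing in $\beta$, so it suffices to bound $\beta$ from below.

Choose $n_0$ so that $2/n+v_n\sqrt{t_n}/2\le1/2$ for $n\ge n_0$. Let $\nu\in\mathcal D_n$. By (2.2), (3.2) and Lemma 3.1, we have $\beta\ge1/2$ when $k=n$ and $t\le t_n$, and also when $k=2n$ and $t=t_n$. This proves (3.3) and (3.4).

For arbitrary $\nu$, Markov's inequality gives $\mathbf Q^1_\nu(T_{n_0}\le t_{n_0})\ge1/2$. Then (3.5) follows from (2.3) with $V\le v_0^2t_{n_0}$. ∎

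## 4. The ergodicity

In this section, we deduce Theorem 1.1 from the preceding estimates. A doubling of the index $n$ succeeds with probability at least one half and also doubles the time scale. The proof exploits this balance.

*Proof of Theorem 1.1. Step 1.* Fix $F\in C(\mathcal P(E))$. Put $a(t)=\omega_0(S_tF)$ and $a_n(t)=\omega_n(S_tF)\le a(t)$. These functions are continuous, and $a(t)$ decreases to a limit $a_\infty$. Let
$$
J_n=\int_0^\infty[a(t)-a_n(t)]\,dt\in[0,\infty].
$$
Applying (3.5) to $S_tF$ and integrating, we get
$$
\beta_0J_{n_0}\le\int_0^\infty[a(t)-a(t+t_{n_0})]\,dt\le t_{n_0}a(0)<\infty.
$$
Suppose that $n\ge n_0$ and $J_n<\infty$. In the same way, (3.4) gives
$$
\begin{aligned}
\tfrac12J_{2n}&\le\int_0^\infty[a(t)-a_n(t+t_n)]\,dt\\
&=\int_0^{t_n}[a(t)-a_\infty]\,dt+\int_{t_n}^\infty[a(t)-a_n(t)]\,dt
=J_n+\int_0^{t_n}[a_n(t)-a_\infty]\,dt.
\end{aligned}
$$
Using (3.3) and dividing by $n$, we obtain
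$$
\frac{J_{2n}}{2n}\le\frac{J_n}{n}+\Gamma\big[a(0)+\omega_n(F)-2a_\infty\big]. \tag{4.1}
$$
If $2a_\infty>a(0)$, then (4.1) forces $J_n/n\to-\infty$ along $n=2^ln_0$, which is impossible. Hence $2a_\infty\le a(0)$.

The function $S_sF$ is also continuous, so the same argument gives $2a_\infty\le a(s)$ for all $s$. Letting $s\to\infty$ shows that $a_\infty=0$.

Since $\inf S_tF$ is nondecreasing and $\sup S_tF$ is nonincreasing, $S_tF$ converges uniformly to a constant $\Pi(F)$. The Riesz representation theorem identifies $\Pi$ with a probability measure, and (1.5) holds. The Feller property gives $\Pi(S_sF)=\Pi(F)$, so $\Pi$ is stationary. Uniqueness follows from (1.5).

*Step 2.* Suppose that $r_n+v_n=O(\gamma^n)$. Let $\delta_n$ be the supremum of $|\mathbf Q^1_\nu(A)-\mathbf Q^2_\nu(A)|$ over $\nu\in\mathcal D_n$, $t\ge0$ and $A\in\mathcal F_t$. By (3.2) and Lemma 3.1, the corresponding quantity in Lemma 2.2 satisfies
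$$
V\le\sum_{j\ge n}v_j^2\,\mathbf E^1_\nu[T_{j+1}-T_j]\le\Gamma\sum_{j\ge n}v_j^2 .
$$
Thus $\delta_n\le C\gamma^n$ for some $C>0$, and $\delta_0<1$ by (2.3). In (3.1), replace $\mathbf Q^2_\nu$ by $\mathbf Q^1_\nu$ and distinguish whether $T_{n+j}\le t$. This gives
$$
\omega_n(S_tF)\le\omega_{n+j}(F)+\frac{j\Gamma}{t}\omega_n(F)+\delta_n\omega_0(F).
$$
Write $[F]=\sup_n\gamma^{-n}\omega_n(F)$ and $\zeta=\gamma^j+j\Gamma/t$. Then
$$
[S_tF]\le\zeta[F]+C\omega_0(F),\qquad \omega_0(S_tF)\le\zeta[F]+\delta_0\omega_0(F).
$$
Choose $\eta>0$ with $\rho:=\delta_0+\eta C<1$. Next choose $j$ and $t$ with $(1+\eta)\zeta\le\rho\eta$. Then $S_t$ contracts the seminorm $\omega_0(F)+\eta[F]$ by the factor $\rho$. This seminorm is bounded on $1$-Lipschitz functions, since $\omega_n(F)\le r_n$ for them. Iteration and the monotonicity of $s\mapsto\omega_0(S_sF)$ give the exponential rate. ∎

## 5. Mutations along an ancestral line

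In this section, we consider Example 1.1 with a fitness $h(x_1)$ that depends only on the latest mark. We show that selection biases the marks of a sampled individual. It is essential that the bias is bounded below by a multiple of $\varepsilon$, with no error term of order $\|h\|$.

**Proposition 5.1.** *There are constants $s_0,c_0,c_1,C_1>0$, depending only on $\theta$, with the following property. Let $h,f\in C(U)$ and $0<\varepsilon\le1$ satisfy*
$$
m(h)=m(f)=0,\qquad\|h\|\le s_0,\qquad\|f\|\le1,\qquad m(f^2)\ge\tfrac12.
$$
*Suppose that $f$ and $h-\varepsilon f$ are independent under $m$. Then, for every initial state, $n\ge1$ and $t\ge3n/\theta$, the process with fitness $h(x_1)$ satisfies*
$$
\mathbf E\Big[\mu_t\Big\{x:\min_{0\le j\le n}\sum_{i=j+1}^{j+n}f(x_i)<c_0\varepsilon n\Big\}\Big]\le C_1e^{-c_1\varepsilon^2n}. \tag{5.1}
$$

We use the lookdown construction of Donnelly and Kurtz [5]. Particles on levels $1,2,\dots$ start with independent types of law $\mu_0$. For each pair $i<j$, level $j$ copies the type of level $i$ at rate one. Each level mutates according to (1.3) at rate $\theta$. All clocks and marks are independent. By [5, Section 2], the limiting empirical measures of the types $X_j(t)$ form a neutral Fleming–Viot process $\{\mu_t\}$. Given $\{\mu_s:s\le t\}$, the types $X_j(t)$ are independent with law $\mu_t$. Let $\mathbf P_0$ denote the law of this construction.

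*Proof of Proposition 5.1.* By the Markov property, it suffices to treat $t=T:=3n/\theta$. We take $s_0\le\theta/4$ and will decrease it once more below. We also write $h$ for the function $x\mapsto h(x_1)$.

*Step 1: the change of measure.* Since $Ph=m(h)=0$, formula (2.1) becomes
$$
\log L_T=\mu_T(h)-\mu_0(h)+\int_0^T\Big[\theta\mu_t(h)-\frac12\operatorname{Var}_{\mu_t}(h)\Big]dt. \tag{5.2}
$$
In particular, $L_T\le e^{2s_0+3s_0n}$. Define $\mathbf Q=L_T\cdot\mathbf P_0$ on the whole lookdown space. As $L_T$ is a function of $\{\mu_t:t\le T\}$, the left-hand side of (5.1) is the $\mathbf Q$-probability that $X_1(T)$ belongs to the set displayed there.

Let $\tau_1<\tau_2<\cdots$ be the mutation times of level one, and let $u_1,u_2,\dots$ be their marks. Let $k_T$ be the number of these times in $[0,T]$. Level one never copies, so the first $k_T$ coordinates of $X_1(T)$ are $u_{k_T},\dots,u_1$.

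*Step 2: the weights of the mutations.* Let $p_i(t)$ be the asymptotic frequency of the levels whose latest ancestral mutation at time $t$ is the one at $\tau_i$. For fixed $t$, the partition of the levels by their latest mutation is exchangeable, as one sees by running the construction with diffuse marks. Hence these frequencies exist almost surely, and we use upper limits on the exceptional set. They depend only on the clocks. Put
$$
w_i=\int_{\tau_i}^{\tau_{i+1}}p_i(t)\,dt.
$$
Each $w_i$ is the same functional of the shifted clocks in $(\tau_i,\tau_{i+1}]$. Thus the $w_i$ are independent and identically distributed under $\mathbf P_0$.

Given $\tau_2-\tau_1>r$, let $q_j(r)$ be the probability that the latest mutation of level $j\ge2$ at time $\tau_1+r$ is the one at $\tau_1$. Then $q_j(0)=0$ and
$$
q_j'=1-q_j+\sum_{1<l<j}(q_l-q_j)-\theta q_j.
$$
Therefore $q_j(r)=(1-e^{-(1+\theta)r})/(1+\theta)$ for every $j\ge2$, and $w_1$ has positive mean. Fix $w\in(0,1/\theta]$ with $q:=\mathbf P_0(w_1\ge w)>0$. Call an index $i$ *good* if $w_i\ge w$.

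Let $B$ be the event that $2n\le k_T\le4n$ and that every $n-1$ consecutive indices in $\{1,\dots,4n\}$ include at least $qn/2$ good ones. The Poisson and binomial tail bounds give $\mathbf P_0(B^c)\le Ce^{-cn}$, where $C,c>0$ depend only on $\theta$. Taking $s_0\le c/6$, we obtain
$$
\mathbf Q(B^c)\le Ce^{2s_0}e^{-cn/2}. \tag{5.3}
$$

*Step 3: the conditional law of one mark.* Let $\mathcal G_i$ be generated by the initial types, the clocks and all marks except $u_i$. Write $a=h(u_i)$. For almost every $t$, and for $t=T$, we have
$$
\mu_t(h)=p_i(t)a+y_i(t),\qquad \mu_t(h^2)=p_i(t)a^2+\tilde y_i(t),
$$
where $y_i(t)$ and $\tilde y_i(t)$ are $\mathcal G_i$-measurable and $|y_i(t)|\le(1-p_i(t))s_0$. By (5.2), $\log L_T=\Phi_i(a)$ for a quadratic polynomial $\Phi_i$ with $\mathcal G_i$-measurable coefficients. For every $a\in[-s_0,s_0]$,
$$
\Phi_i'(a)=p_i(T)+\int_0^Tp_i(t)\big[\theta-a+p_i(t)a+y_i(t)\big]dt\ge\frac\theta2\int_0^Tp_i(t)\,dt. \tag{5.4}
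$$
Let $\kappa=\theta w/2$. Set $\kappa_i=\kappa$ if $i$ is good and $i<k_T$, and $\kappa_i=0$ otherwise. By (5.4), $\Phi_i(a)-\kappa_ia$ is nondecreasing on $[-s_0,s_0]$.

Under $\mathbf Q$, the conditional law of $u_i$ given $\mathcal G_i$ is proportional to $e^{\Phi_i(h(u))}m(du)$. Condition further on $(h-\varepsilon f)(u_i)$, and put $\lambda=\kappa_i\varepsilon\le1$. By the independence assumption, the resulting law of $f(u_i)$ has a nondecreasing density with respect to the law of $f$ under $e^{\lambda f}m/m(e^{\lambda f})$. Its mean is therefore at least
$$
\frac{m(fe^{\lambda f})}{m(e^{\lambda f})}=\frac{m(f(e^{\lambda f}-1))}{m(e^{\lambda f})}\ge\lambda e^{-2\lambda}m(f^2)\ge\frac\lambda{16}.
$$
We conclude that
$$
\mathbf E_{\mathbf Q}[f(u_i)\mid\mathcal G_i]\ge\kappa_i\varepsilon/16. \tag{5.5}
$$

*Step 4: concentration.* Let $\mathcal H_i$ be generated by the initial types, the clocks, the marks of the mutations on levels $j\ge2$, and $u_1,\dots,u_i$. Then $\mathcal H_{i-1}\subset\mathcal G_i$, and $\kappa_i$ is $\mathcal H_0$-measurable. Thus (5.5) gives
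$$
e_i:=\mathbf E_{\mathbf Q}[f(u_i)\mid\mathcal H_{i-1}]\ge\kappa_i\varepsilon/16.
$$
Set $c_0=\kappa q/96$. On $B$, the sum of the $e_i$ over any $n$ consecutive indices in $\{1,\dots,k_T\}$ is at least $3c_0\varepsilon n$. The maximal Azuma–Hoeffding inequality yields
$$
\mathbf Q\Big(\max_{j\le4n}\Big|\sum_{i\le j}[f(u_i)-e_i]\Big|\ge c_0\varepsilon n\Big)\le2e^{-c_0^2\varepsilon^2n/8}. \tag{5.6}
$$
If $B$ occurs and the event in (5.6) does not, every such block has $\sum f(u_i)\ge c_0\varepsilon n$. Since $k_T\ge2n$ on $B$, this covers all the sums in (5.1) for $x=X_1(T)$. The result follows from (5.3) and (5.6). ∎

## 6. The failure of ergodicity

In this section, we prove Theorems 1.2 and 1.3, using the constants of Proposition 5.1. For a law $\Pi$ on $\mathcal P(E)$, we write $\bar\Pi=\int\mu\,\Pi(d\mu)$ for its mean measure.

*Proof of Theorem 1.2.* We first construct the example with marks in an infinite-dimensional torus, and then transfer it to $[0,1]$.

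*Step 1: the fitness.* Let
$$
\varepsilon_k=\Big(\frac{2\log k}{c_12^k}\Big)^{1/2}.
$$
Choose $k_0\ge2$ so large that
$$
\sum_{k\ge k_0}\varepsilon_k\le\min\{\varepsilon,s_0,1\},\qquad C_1\sum_{k\ge k_0}k^{-2}\le\frac14. \tag{6.1}
$$
Let $U=\prod_{k\ge k_0}(\mathbb R/2\pi\mathbb Z)$, with Haar measure $m$. A type is now an array $x=(x_{i,k})$, whose $i$th mark is $x_i=(x_{i,k})_{k\ge k_0}$. Let $\Theta x=(x_2,x_3,\dots)$, and define
$$
A_k(x)=2^{-k}\sum_{i=1}^{2^k}\cos x_{i,k},\qquad
\phi_k(x)=\arccos\Big[(-1)\vee\Big(\frac{A_{k+1}(x)}{c_0\varepsilon_{k+1}}\wedge1\Big)\Big].
$$
Our fitness function is
$$
h(x)=\sum_{k\ge k_0}\varepsilon_k\cos\big(x_{1,k}-\phi_k(\Theta x)\big). \tag{6.2}
$$
It is continuous, and $\|h\|\le\varepsilon$. Its $k$th term depends only on the first $2^{k+1}+1$ marks. Hence
$$
\operatorname{var}_n(h)\le2\sum_{k\ge k_0:\,2^{k+1}\ge n}\varepsilon_k,
$$
which gives (1.6).

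*Step 2: a model without memory.* Let $h_0(u)=\sum_{k\ge k_0}\varepsilon_k\cos u_k$ for $u\in U$. By Theorem 1.1, the process with fitness $h_0(x_1)$ has a stationary distribution $\Pi_0$. Define
$$
G=\{z:A_k(\Theta^jz)\ge c_0\varepsilon_k\text{ for all }k\ge k_0\text{ and }0\le j\le2^k\}.
$$
For each $k$, apply Proposition 5.1 to the stationary process, with $f(u)=\cos u_k$, $\varepsilon=\varepsilon_k$ and $n=2^k$. The right-hand side of (5.1) is then $C_1k^{-2}$. By (6.1), we have $\bar\Pi_0(G)\ge3/4$.

*Step 3: the change of marks.* For $l>k_0$, put $\phi^l_k=\phi_k$ if $k<l$ and $\phi^l_k=0$ otherwise. Let $h^l$ be given by (6.2) with $\phi^l_k$ in place of $\phi_k$. Define $x=\Psi_l(z)$ by
$$
x_{i,k}=z_{i,k}+\phi^l_k(\Theta^ix),\qquad i\ge1,\ k\ge k_0. \tag{6.3}
$$
For $k\ge l$ this reads $x_{i,k}=z_{i,k}$. Since $\phi_k$ involves only entries with second index $k+1$, the remaining entries are determined by downward induction on $k$. The map $\Psi_l$ is continuous and commutes with $\Theta$. Writing $\phi^l=(\phi^l_k)_{k\ge k_0}$, we have
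$$
\Psi_l(u,z)=\big(u+\phi^l(\Psi_lz),\,\Psi_lz\big),\qquad h^l(\Psi_lz)=h_0(z_1).
$$
As $m$ is translation invariant, Lemma 2.1 applies. Thus the image $\Pi_l$ of $\Pi_0$ under $\mu\mapsto\mu\circ\Psi_l^{-1}$ is stationary for the fitness $h^l$.

Let $z\in G$ and $x=\Psi_l(z)$. We claim that
$$
x_{i,k}=z_{i,k},\qquad 1\le i\le2^{k+1},\ k\ge k_0. \tag{6.4}
$$
This is clear for $k\ge l$. Suppose that it holds for $k+1$, and let $i\le2^{k+1}$. The average $A_{k+1}(\Theta^ix)$ involves only the entries $x_{j,k+1}$ with $j\le2^{k+2}$. It therefore equals $A_{k+1}(\Theta^iz)$, which is at least $c_0\varepsilon_{k+1}$. Hence $\phi_k(\Theta^ix)=0$, and (6.4) follows by downward induction.

In particular, $\Psi_l$ maps $G$ into the closed set $H=\{x:A_{k_0}(x)\ge c_0\varepsilon_{k_0}\}$. Thus $\bar\Pi_l(H)\ge3/4$ for every $l$.

*Step 4: two stationary distributions.* By compactness, a subsequence of $\Pi_l$ converges weakly to some $\Pi^+$. The mean measures also converge, so $\bar\Pi^+(H)\ge3/4$.

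Let $S^l_t$ and $S_t$ be the semigroups for $h^l$ and $h$. Since $\|h^l-h\|\to0$, Lemma 2.2 gives $\|S^l_tF-S_tF\|\to0$ for every continuous $F$. The function $S_tF$ is continuous, so we may pass to the limit in $\Pi_l(S^l_tF)=\Pi_l(F)$. Hence $\Pi^+$ is stationary for the fitness $h$.

Let $\iota$ replace each entry $x_{i,k}$ by $\pi-x_{i,k}$. This reflection of the marks preserves $m$. Moreover, $A_k\circ\iota=-A_k$ and $\phi_k\circ\iota=\pi-\phi_k$, so $h\circ\iota=h$. By Lemma 2.1, the image $\Pi^-$ of $\Pi^+$ under $\iota$ is also stationary. Since $H$ and $\iota H$ are disjoint, $\bar\Pi^-(H)\le1/4$. Thus $\Pi^-\ne\Pi^+$.

*Step 5: marks in $[0,1]$.* Hilbert's space-filling curve $(\gamma_1,\gamma_2):[0,1]\to[0,1]^2$ is continuous and measure preserving. Hence the continuous functions $\gamma_1$, $\gamma_1\circ\gamma_2$, $\gamma_1\circ\gamma_2\circ\gamma_2,\dots$ are independent and uniformly distributed, a construction that goes back to Steinhaus [15]. Multiplying them by $2\pi$, we obtain a continuous map from $[0,1]$ to $U$ that sends Lebesgue measure to $m$. It is onto, since its image is compact and has full measure.

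Apply this map to every mark, and denote the resulting map by $\chi:[0,1]^{\mathbb N}\to U^{\mathbb N}$. The fitness $h\circ\chi$ is continuous and satisfies (1.6). By Lemma 2.1, $\chi$ carries the corresponding process to the one constructed above. Lift $\Pi^+$ and $\Pi^-$ to initial laws by a Borel right inverse of $\chi$. By compactness and the Feller property, the time averages of the laws of the lifted processes have stationary limit points. These project onto $\Pi^+$ and $\Pi^-$ respectively, so they are distinct. ∎

*Proof of Theorem 1.3.* We may assume $\varepsilon\le s_0\wedge1$. Fix an even integer $k$ with $kc_0\varepsilon\ge2$, and let
$$
E=\{(z,a)\in\mathbb Z_+\times\{-1,1\}:z\ge ka-1\},\qquad h(z,a)=\varepsilon a.
$$
A mutation chooses $u\in\{-1,1\}$ uniformly and sends $(z,a)$ to $((z+ku-1)^+,u)$.

The step sizes $k-1$ and $k+1$ are coprime, so this chain is irreducible. Its first coordinate is a reflected random walk whose steps are bounded and have mean $-1$. For small $\lambda>0$, the function $W(z,a)=e^{\lambda z}$ therefore satisfies $PW\le\rho W+1$ with some $\rho<1$. By the Foster–Lyapunov criterion, the mutation process converges exponentially fast in total variation.

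We now record the past marks as well. Let
$$
\hat E=\Big\{(z,x)\in\mathbb Z_+\times\{-1,1\}^{\mathbb N}:z\ge\sum_{i=1}^n(kx_i-1)\text{ for all }n\ge1\Big\}.
$$
This closed set is preserved by the mutation $(z,x)\mapsto((z+ku-1)^+,(u,x))$. Consider the Fleming–Viot process $\{\hat\mu_t\}$ on $\hat E$ with fitness $\varepsilon x_1$. By Lemma 2.1, its image under $(z,x)\mapsto(z,x_1)$ is the process on $E$. Every initial state on $E$ arises in this way, by lifting $(z,a)$ to $(z,(a,-1,-1,\dots))$.

The image of $\{\hat\mu_t\}$ under $(z,x)\mapsto x$ is the process of Proposition 5.1, with $U=\{-1,1\}$ and $f(u)=u$. On $\hat E$, the inequality $\sum_{i\le n}x_i\ge c_0\varepsilon n$ implies $z\ge n$. Hence
$$
\mathbf E\big[\mu_t\{(z,a):z<n\}\big]\le C_1e^{-c_1\varepsilon^2n},\qquad t\ge3n/\theta,
$$
uniformly in the initial state. Taking $n=\lfloor\theta t/3\rfloor$, we get $\mathbf E[\mu_t(B)]\to0$ for every finite set $B$. The mean measure of a stationary distribution would therefore vanish on all finite sets, which is impossible. ∎

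**Remark 6.1.** The non-uniqueness in Theorem 1.2 cannot occur when the neutral Fleming–Viot process is strongly ergodic. Indeed, two distinct stationary distributions yield two mutually singular ones by the Jordan decomposition. There are then states $\mu,\mu'$ and a Borel set $A\subset\mathcal P(E)$ with $S_n(\mu,A)=1$ and $S_n(\mu',A)=0$ for all integers $n\ge1$. By (2.1), the same holds for the neutral semigroup, contradicting its strong ergodicity.
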